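\documentclass{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1in]{geometry}

\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\HFIa}{\widehat{\mathit{HFI}}}
\newcommand{\CFa}{\widehat{\mathit{CF}}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\CFDD}{\widehat{\mathit{CFDD}}}
\newcommand{\AZ}{\mathsf{AZ}}
\newcommand{\bAZ}{\overline{\mathsf{AZ}}}
\newcommand{\DT}{\boxtimes}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\PMC}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\ga}{\boldsymbol{\gamma}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
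\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Involutive bordered Floer homology via a pair of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Hendricks and Lipshitz's bordered formula for the
conjugation involution on $\HFa$. The formula rests on the fact that Heegaard
moves on one side of a surface act by module maps. We deduce this fact, by
Yoneda's argument, from a single combinatorial count of triangles in a closed
Heegaard triple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 2015, Hendricks and Manolescu used the conjugation symmetry of Heegaard Floer
homology~\cite{OS} to define involutive Heegaard Floer homology~\cite{HM}. Its
hat version $\HFIa(Y)$ is the homology of the mapping cone of $\Id+\iota$, for
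the following map $\iota$ on $\CFa(Y)$. A Heegaard diagram
$H=(\Sigma,\al,\be,z)$ and its conjugate $H^\dagger=(-\Sigma,\be,\al,z)$ have
the same generators and the same holomorphic disks, which gives an isomorphism
$\eta\colon\CFa(H)\to\CFa(H^\dagger)$. They also represent the same based
manifold, so Heegaard moves give a map $\Phi\colon\CFa(H^\dagger)\to\CFa(H)$.
One sets $\iota=\Phi\circ\eta$.

Hendricks and Lipshitz~\cite{HL} made $\iota$ computable by expressing it in
terms of bordered Floer homology~\cite{LOT1,LOT2}. Cut $H$ into bordered
diagrams $H_0$ and $H_1$. Let $\AZ$ be the Auroux--Zarev
diagram~\cite{Aur,Zar2}, let $\bAZ$ be its mirror, and put $T=\CFDA(\AZ)$ and
$\overline T=\CFDA(\bAZ)$. Their main theorem~\cite[Theorem 5.1]{HL} identifies
$\iota$ with the composition
\begin{equation}\label{eq:formula}
\begin{split}
\CFA(H_0)\DT\CFD(H_1)
&\xrightarrow{\ \eta\ }\CFA(H_0^\dagger)\DT\CFD(H_1^\dagger)\\
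&\xrightarrow{\Id\DT\Omega\DT\Id}
 \CFA(H_0^\dagger)\DT\overline T\DT T\DT\CFD(H_1^\dagger)\\
&\xrightarrow{\Psi_0\DT\Psi_1}\CFA(H_0)\DT\CFD(H_1).
\end{split}
\end{equation}
Here $\Omega$ is a homogeneous homotopy equivalence from the identity bimodule
to $\overline T\DT T$. The maps $\Psi_0$ and $\Psi_1$ come from Heegaard moves
$H_0^\dagger\cup\bAZ\to H_0$ and $\AZ\cup H_1^\dagger\to H_1$.

The substance of the theorem is that the maps associated to bordered Heegaard
moves are \emph{local}: after gluing on any other diagram, they become the maps
$\Phi$ of the closed theory. In~\cite{HL} this is checked one move at a time.
Slides of $\beta$-circles use the pairing theorem for holomorphic
triangles~\cite{LOT5}. Isotopies use a version of the pairing theorem with
dynamic boundary conditions. Slides of $\alpha$-curves need a separate
construction, supplied in the corrections to~\cite{HL}. Bimodule versions of
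these statements are also needed.

We prove directly that between any two diagrams $H$ and $K$ for a bordered
manifold there is exactly one local map. Given a complementary diagram $N$, join
$N$, $H$ and $K$ by a pair of pants. The resulting closed surface carries a
Heegaard triple. If the three diagrams are nice, an angle count shows that its
triangle map is evaluation:
\[
F\colon\Mor(\CFD(H),\CFD(K))\otimes\CFa(N\cup H)\to\CFa(N\cup K),
\qquad F(f\otimes v)=(\Id\DT f)(v).
\]
The morphism complex is itself the Floer complex of a closed diagram, and closed
triangle maps commute with Heegaard moves. Moving $H$ to $K$ in the third leg of
the pants therefore gives
\begin{equation}\label{eq:yoneda}
\Phi(v)=\Phi\bigl(F(\Id\otimes v)\bigr)=F\bigl(\Phi(\Id)\otimes v\bigr)
=\bigl(\Id\DT\Phi(\Id)\bigr)(v).
\end{equation}
So $\Phi(\Id)$ is the local map. This argument treats $\alpha$- and
$\beta$-moves alike, and it never degenerates holomorphic curves along the
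cutting circle. The only curves it counts are immersed polygons.

Formula~\eqref{eq:formula}, for arbitrary $H_0$ and $H_1$, and the algorithm for
$\HFIa$ then follow in a few lines. Because local maps are unique, neither
result requires choosing curve counts to represent $\Psi_0$ and $\Psi_1$. To
match the conventions of~\cite{HL}, we check at the end that the counts used
there do represent them. That comparison quotes~\cite{LOT5}, and no other part
of the paper depends on it.

Several ideas are borrowed. That composition of morphisms should be a
pair-of-pants map was stated by Lipshitz, Ozsv\'ath and
Thurston~\cite[Section 1.5]{LOT3}. It was proved by Cohen~\cite{Coh}, using
bordered triangle counts and a triple of Auroux~\cite{Aur}. Cohen's theorem is
the closest earlier result to our Proposition~\ref{prop:count}, and our triple
is a variant of his. The angle count adapts the treatment of nice triples by
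Sarkar~\cite{Sar} and Lipshitz--Manolescu--Wang~\cite{LMW}. Guth and
Kang~\cite{GK} deduced naturality of the bordered modules from the closed case,
so independence of the choice of moves is not new. The rigidity statement in
Section~\ref{sec:rigid}, and the idea of using it to identify $\Omega$, come
from~\cite{HL}, where rigidity is credited to Lipshitz, Ozsv\'ath and Thurston.
We include a short proof of it. No result of~\cite{HL}, \cite{Coh} or~\cite{GK}
is assumed.

Section~\ref{sec:background} states the results we quote.
Section~\ref{sec:local} counts the triangles and constructs the local maps.
Section~\ref{sec:rigid} shows that $\Omega$ is local, and Section~\ref{sec:main}
proves the formula. The comparison with curve counts is in
Section~\ref{sec:compare}.

\section{Background}\label{sec:background}

Coefficients are in $\mathbb F_2$, so chain maps of complexes that agree on
homology are homotopic. Diagrams are regarded as embedded in the manifolds they
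represent, and are assumed admissible enough for the objects in question to be
defined. Domains avoid the basepoint $z$.

\subsection{Closed diagrams}
We use four facts.
\begin{enumerate}
\item[(C1)] Heegaard moves between two diagrams for a based $3$-manifold induce
an isomorphism $\Phi$ on $\HFa$ which depends only on the two
diagrams~\cite{JTZ}. Since the conjugate of a move is a move, $\eta$ commutes
with $\Phi$.
\item[(C2)] For a weakly admissible triple, the triangle map
$\HFa(\ga,\al)\otimes\HFa(\al,\be)\to\HFa(\ga,\be)$ commutes with the maps
$\Phi$ for isotopies and handleslides in each
family~\cite[Proposition 8.14 and Theorem 8.16]{OS}. In particular it is
defined, by winding, for every triple.
\item[(C3)] Under connected sum at $z$, the complexes, the triangle maps and the
maps $\Phi$ split as tensor products, because no domain crosses the neck.
\item[(C4)] A class $\psi$ of triangles in $\Sym^g(\Sigma)$ has index
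$\mu(\psi)=2e(\psi)+\Delta(\psi)-g/2$, where $e$ is the Euler measure and
$\Delta$ is the intersection number with the diagonal~\cite[Theorem 4.1]{Sar}.
\end{enumerate}

\subsection{Nice bordered diagrams}\label{sec:nice}
Fix a pointed matched circle $\PMC$ with points $1,\dots,4k$. We discuss
$\alpha$-bordered diagrams; conjugating gives the $\beta$-bordered version of
every statement. Two diagrams for a bordered manifold are related by isotopies,
handleslides, and (de)stabilizations next to $z$~\cite[Chapter 4]{LOT1}.

A diagram is \emph{nice} if every region other than the $z$-region is a bigon or
a rectangle~\cite{SW}. Any bordered diagram can be made nice by isotopies and
handleslides of its $\beta$-circles, and nice diagrams are
admissible~\cite[Chapter 8]{LOT1}. In a closed nice diagram, every nonzero
nonnegative domain has positive index.

In a nice diagram, \emph{each curve meets the $z$-region on both sides}. Indeed,
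if no region along one side of an $\alpha$-curve contained $z$, those regions
would form a component of $\Sigma\setminus\al$, which is connected. The same
applies to $\be$. For the same reason, the row of rectangles that starts at the
boundary interval $[i,i+1]$ and continues across $\beta$-edges ends at the
$z$-region, and different rows are disjoint. We give the $\ell$-th rectangle of
this row the coordinates $[-\ell,-\ell+1]\times[i,i+1]$. A \emph{half-strip} on
the chord $[i,j]$ is a union of such rectangles of the form
$[-\ell,0]\times[i,j]$.

For a nice diagram $N$, the module $\CFA(N)$ is a differential module with the
following action (\cite[Chapter 8]{LOT1}; see also~\cite[Theorem 7.15]{Zar1}).
\begin{enumerate}
\item[(N)] Let $x$ be a generator and $a$ a strand diagram with matching
idempotent. For each moving strand $[i,j]$ of $a$, move a point of $x$ from the
corner $(-\ell,i)$ of a half-strip to its corner $(-\ell,j)$. The result is
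$x\cdot a$, provided that these half-strips exist and that none of them contains
another one or a stationary point of $x$. Otherwise $x\cdot a=0$.
\end{enumerate}

Let $\DD$ be the type $\mathit{DD}$ bimodule of the standard identity diagram.
Its generators are the pairs of complementary idempotents, and its differential
is $\sum_\rho a(\rho)\otimes a(-\rho)$, summed over
chords~\cite[Theorem 1]{LOT4}. Tensoring with $\DD$, or with the bimodule of a
mapping class, is an equivalence of graded homotopy
categories~\cite[Section 8]{LOT2}. For nice $H$, the type $D$ differential
counts one half-strip at a time, so
\begin{equation}\label{eq:DA}
\CFD(H)=\DD\DT\CFA(H).
\end{equation}

A union of nice diagrams is nice, and a rectangle crossing the seam is a pair of
half-strips. So for nice diagrams the pairing theorems are equalities, both for
modules and for bimodules (\cite[Chapter 8]{LOT1}, \cite[Section 7]{LOT2}).

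For a general diagram $H$, fix a nice diagram $H^\circ$ obtained by moving the
$\beta$-circles, and let $s_H$ be the resulting graded equivalence from the
modules of $H$ to those of $H^\circ$. Take $s_H=\Id$ if $H$ is nice, and make
the conjugate choices for $H^\dagger$. The \emph{pairing equivalence}
of~\cite[Chapter 8]{LOT1} is
\begin{equation}\label{eq:pairing}
\CFA(N)\DT\CFD(H)\xrightarrow{s_N\DT s_H}\CFA(N^\circ)\DT\CFD(H^\circ)
=\CFa(N^\circ\cup H^\circ)\xrightarrow{\ \Phi\ }\CFa(N\cup H).
\end{equation}

\subsection{The Auroux--Zarev diagram}
The following facts are from~\cite[Sections 4--6]{LOT3}. The diagram $\AZ$ is
nice. Its arcs form a triangular grid, with one crossing for each chord $[i,j]$
and one for each matched pair. Its generators correspond in this way to strand
diagrams, and its type $\mathit{AA}$ bimodule is the algebra $\Alg(\PMC)$.

Both $\AZ$ and $\bAZ$ represent collars. The union $E=\bAZ\cup\AZ$ represents
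the identity cobordism, and $\AZ\cup H^\dagger$ and $H^\dagger\cup\bAZ$
represent the same bordered manifold as $H$. We always absorb such collars, so
inserting them does not change a based manifold.

Let $H^\beta$ be $H$ with the names of its two families exchanged. For nice $H$
and $K$ there is an equality of graded complexes
\begin{equation}\label{eq:mor}
\Mor(\CFD(H),\CFD(K))=\CFA(H^\beta\cup\AZ)\DT\CFD(K)=\CFa(H^\beta\cup\AZ\cup K).
\end{equation}
The generator $(p,a,q)$ is the morphism that sends $p$ to $a\otimes q$ and kills
the other generators.

\subsection{Gradings}
A morphism is \emph{homogeneous} if it lies in one grading of the morphism
complex. We need one formula. The Maslov component $m(a)$ of a strand diagram
$a$ is its number of crossings, minus the sum of the average multiplicities of
its support at the initial points of its strands. A term $x\mapsto a\otimes y$
in an endomorphism of $\CFD(H)$ preserves the grading exactly when there is a
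domain $B$ from $x$ to $y$, with boundary multiplicities the support of $a$,
such that
\begin{equation}\label{eq:degree}
m(a)=e(B)+n_x(B)+n_y(B).
\end{equation}
The same holds for $\CFDD$, with $m(a\otimes a')=m(a)+m(a')$. This is the
definition of the gradings in~\cite[Chapter 10]{LOT1}
and~\cite[Section 6.5]{LOT2}.

\section{Locality of Heegaard moves}\label{sec:local}

\begin{definition}
Let $H$ and $K$ be diagrams for one bordered $3$-manifold. A homomorphism
$f\colon\CFD(H)\to\CFD(K)$ is \emph{local} if, for every complementary diagram
$N$, the pairing equivalences identify $\Id_{\CFA(N)}\DT f$ up to homotopy with
$\Phi\colon\CFa(N\cup H)\to\CFa(N\cup K)$. Local homomorphisms of type $A$
modules are defined in the same way.
\end{definition}

By~\eqref{eq:pairing} and (C1), it is enough to test nice $N$, and $f$ is local
if and only if $s_K\circ f\circ s_H^{-1}$ is. Compositions and homotopy inverses
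of local maps are local. The goal of this section is the following theorem.

\begin{theorem}\label{thm:local}
Let $H$ and $K$ be diagrams for one bordered $3$-manifold. Up to homotopy, there
is exactly one local homomorphism $\CFD(H)\to\CFD(K)$, and exactly one
$\CFA(H)\to\CFA(K)$. They are homotopy equivalences, and they are homogeneous if
the manifold is a handlebody.
\end{theorem}

\subsection{The pair-of-pants triple}
Let $N$ be a diagram with boundary $\PMC$, and let $H$ and $K$ be any two
diagrams with boundary $-\PMC$. Attach their surfaces to the cuffs of a pair of
pants, obtaining a closed surface $\Sigma$ of genus $g=g_N+g_H+g_K$.

A prime will denote a small translate. A circle meets its translate twice. An
arc of $N$ meets its translate once, and both ends of the translate are
displaced in the negative direction of $\PMC$. Define
\[
\ga=\al_N'\cup\be_H'\cup\al_K,\qquad
\al=\al_N\cup\al_H\cup\be_K',\qquad
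\be=\be_N\cup\be_H\cup\be_K.
\]
Inside the pants, parallel segments $A_1,\dots,A_{4k}$ join the arcs of $\al_N$
to those of $\al_H$, and parallel segments $C_1,\dots,C_{4k}$ join the arcs of
$\al_N'$ to those of $\al_K$. The segment $A_i$ crosses $C_j$ exactly when
$i<j$. See Figure~\ref{fig:pants}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.72]
\fill[gray!25] (-2,1)--(0,1)--(.94,1.94)--(0,2.88)--(-2,2.88)--cycle;
\draw[dotted] (0,0)--(0,5);
\foreach \i in {1,2,3,4}{
  \draw[red,thick] (-3,\i)--(0,\i)--(2.2,{\i+2.2});
  \draw[green!45!black,dashed] (-3,{\i-.12})--(0,{\i-.12})--(2.2,{\i-2.32});
  \node[left] at (-3,\i) {$\scriptstyle\i$};}
\draw[blue] (-2,.5)--(-2,3.4);
\node[below] at (-2,.5) {$\be$};
\node at (-4.5,2.5) {$N$};
\node[right] at (2.3,4.7) {$\al$, to $H$};
\node[right] at (2.3,.2) {$\ga$, to $K$};
\node at (2.1,2.45) {$z$};
\node at (.4,5.2) {$z$};
\node at (.4,-.3) {$z$};
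\end{tikzpicture}
\caption{\textbf{The front of the pants, for $k=1$.} The dotted line lies on
$\partial\Sigma_N$. The areas marked $z$ are joined around the back. A long
triangle on the chord $[1,3]$ is shaded.}
\label{fig:pants}
\end{figure}

Each pair of families forms a connected sum at $z$:
\[
(\ga,\al)=(H^\beta\cup\AZ\cup K)\,\#\,S_{g_N-k},\qquad
(\al,\be)=(N\cup H)\,\#\,S_{g_K},\qquad
(\ga,\be)=(N\cup K)\,\#\,S_{g_H}.
\]
Here $S_n$ is the diagram for $\#^n(S^1\times S^2)$ made of $n$ circles and
their translates. Its differential vanishes, and we write $\Theta^+$ and
$\Theta^-$ for its top and bottom generators. The copy of $\AZ$ comes from the
pants together with a neighborhood of the arcs of $N$. The point $A_i\cap C_j$
corresponds to the chord $[i,j]$, and the crossing of an arc with its translate
corresponds to a matched pair.

For $f\in\CFa(H^\beta\cup\AZ\cup K)$ and $v\in\CFa(N\cup H)$, apply the triangle
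map to $f\otimes\Theta^+$ and $v\otimes\Theta^+$. Let
$F(f\otimes v)\in\CFa(N\cup K)$ be the coefficient of $\Theta^-$ in the result.

When $N$, $H$ and $K$ are nice, we place one crossing of each doubled curve with
its translate on an edge of the $z$-region. The triple is then weakly
admissible. To see this, consider how the multiplicity of a nonnegative periodic
domain jumps across each curve. An undoubled curve meets the $z$-region on both
sides, so its jump is zero. A curve and its translate both meet the $z$-region
on one side, so their jumps, measured from that side, are nonnegative. The pair
also meets the $z$-region on the other side, so the sum of the two jumps is
nonpositive. Thus all jumps vanish and the domain is zero.

\subsection{Counting triangles}

\begin{proposition}\label{prop:count}
If $N$, $H$ and $K$ are nice then, under~\eqref{eq:mor},
$F(f\otimes v)=(\Id\DT f)(v)$.
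\end{proposition}

\begin{proof}
We use a generic almost complex structure that is close to $\Sym^g(j)$ and
agrees with it near the diagonal.

\emph{Step 1: angles.} Call a crossing \emph{tangential} if it lies in the pants
or is a crossing of a curve with its translate. A tangential crossing has two
\emph{thin} quadrants: those between the curve and its translate, or those
facing left and right in Figure~\ref{fig:pants}. Give the thin quadrants the
angle $0$ and the other two the angle $\pi$. At all other crossings use the
angle $\pi/2$. A corner of angle $0$ is a \emph{cusp}.

Let $e'$ be the Euler measure for these angles, so that a disk with angles
$\theta_r$ has $e'=1-\sum_r(\pi-\theta_r)/2\pi$. A region coming from a bigon of
$N$, $H$ or $K$ has $e'=1/2$. Every other region missing $z$ is a strip with two
ends, each a cusp or a pair of right angles, and so has $e'=0$. Hence $e'\geq0$
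on nonnegative domains.

Any three generators, one for each pair of families, contain $g_N+g_K+g_H=g$
tangential crossings and $2g$ others. Let $\psi$ be a class of triangles with
corners as in the definition of $F$. At each of its tangential corners, the
total multiplicity in the thin quadrants exceeds that in the other two by $1$.
At $\Theta^\pm$ this holds because the thin bigons run from $\Theta^+$ to
$\Theta^-$. In $\AZ$ it holds because rectangles resolve crossings of strands,
and so have their initial corners in thin quadrants. At every other tangential
crossing the two totals agree. Therefore $e(\psi)=e'(\psi)+g/4$, and (C4)
becomes
\[
\mu(\psi)=2e'(\psi)+\Delta(\psi).
\]
If $\psi$ contributes to $F$, both terms are nonnegative, so both vanish.

By Gromov compactness, $\psi$ then has a broken $\Sym^g(j)$-holomorphic
representative. Since $e'$ and $\Delta$ are additive and nonnegative, they
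vanish on each piece. So the triangular piece misses the diagonal, and is a
$g$-tuple of holomorphic triangles in $\Sigma$, each with $e'=0$. By
Gauss--Bonnet, each of these has angle sum at most $\pi$, with equality only if
it is unbranched away from its corners. But the $2g$ non-tangential corners
already contribute at least $g\pi$. Hence \emph{each triangle is immersed, with
two right angles and one cusp}.

By (C4) this tuple has index $0$. The three underlying diagrams are nice, so
nonconstant bigons have positive index, and there are no other pieces.
Conversely, a tuple of such immersed triangles which misses the diagonal has
index $0$. It is unique in its class and regular, so it contributes
$1$~\cite[Section 2]{LMW}.

\emph{Step 2: the triangles.} Follow such a triangle away from its cusp. Suppose
first that it heads into the pants, or through them, in the direction of $H$ and
$K$. No curve of $\be$ meets the pants, so its two sides continue to the two
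cuffs. It then covers the sector between them, which contains $z$. Thus only two
cases occur.
\begin{itemize}
\item A \emph{thin triangle} runs between a curve and its translate, from their
crossing until a curve of the third family cuts it off. Given the cusp, there is
exactly one for each crossing of the curve with the third family.
\item A \emph{long triangle} has its cusp at $A_i\cap C_j$, facing $N$. It
covers the part of the pants between the cusp and the chord $[i,j]$, and then
follows the rows of $N$ up to its third side. These triangles correspond
bijectively to the half-strips on $[i,j]$.
\end{itemize}

\emph{Step 3: the diagonal.} Let $u_1$ and $u_2$ be two triangles in a tuple,
viewed as maps from the same disk. The number of solutions of $u_1(w)=u_2(w)$ is
an intersection number with positive local contributions. It is unchanged by
homotopies that keep $u_1\neq u_2$ on the boundary.

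Suppose $u_2$ is thin. Shrink it along itself to a point $x$ of its short side.
This homotopy is allowed, because $u_1$ uses a different curve from each family.
So the intersection number is the multiplicity of $u_1$ at $x$. It is nonzero
exactly when $u_1$ is long and its half-strip contains $x$.

Suppose both are long. Use the coordinates of Section~\ref{sec:nice}, extended
over the pants as in Figure~\ref{fig:pants}, and let the translated arcs
approach the original ones. The boundary of a long triangle becomes the polygon
\[
(-\ell,i),\quad(0,i),\quad\bigl(\tfrac{j-i}2,\tfrac{i+j}2\bigr),
\quad(0,j),\quad(-\ell,j).
\]
The intersection number is the winding number of $u_1-u_2$ about the origin.
This difference traces the same polygon, with parameters $L=\ell_1-\ell_2$,
$I=i_1-i_2\neq0$ and $J=j_1-j_2\neq0$. If $I$ and $J$ have the same sign, it
misses the horizontal axis. Otherwise we may assume $I<0<J$. It then crosses
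that axis at $(-L,0)$ and at one point to the right of the origin, so it winds
around the origin exactly when $L>0$. Thus the intersection number is nonzero
exactly when one half-strip contains the other.

Now take $f=(p,a,q)$ and $v=x\otimes p_1$, and consider an output
$y\otimes q_1$. The thin triangles in $H$ force $p_1=p$, and those in $K$ force
$q_1=q$. The thin triangles in $N$ fix the points of $x$ that lie on circles or
on arcs corresponding to horizontal strands of $a$. Each moving strand of $a$
moves a point of $x$ across a half-strip. By Step 3, the tuple misses the
diagonal precisely under the conditions in (N). So $F(f\otimes v)$ is
$(x\cdot a)\otimes q$ if $p_1=p$, and is zero otherwise. This is
$(\Id\DT f)(v)$.
\end{proof}

\subsection{Yoneda's argument}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $H$ and $K$ are nice. Using~\eqref{eq:mor}, let
$f=\Phi(\Id)$ be the image of the identity morphism under
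\[
\Phi\colon\HFa(H^\beta\cup\AZ\cup H)\to\HFa(H^\beta\cup\AZ\cup K).
\]
Tensoring a homomorphism with the identity of $\CFA(H^\beta\cup\AZ)$ gives
post-composition with that homomorphism. Evaluating on $\Id$ shows that any
local homomorphism is homotopic to $f$.

To see that $f$ is local, fix a nice $N$ and a sequence of moves from $H$ to
$K$. These moves carry the triple of $(N,H,H)$ to the triple of $(N,H,K)$.
Isotopies and handleslides become isotopies and handleslides of the triple. A
stabilization adds a torus summand at $z$, whose triangle map is given by one
thin triangle. On $(\ga,\al)$ and $(\ga,\be)$, the effect is to perform the
given moves. On $(\al,\be)$ only the summand $S_n$ changes, and $\Theta^+$ is
preserved because it is the only nonzero class of top degree. By (C2) and (C3),
\[
\Phi\bigl(F(\Id\otimes v)\bigr)=F\bigl(\Phi(\Id)\otimes v\bigr)
\qquad\text{for all }v\in\HFa(N\cup H).
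\]
Proposition~\ref{prop:count}, applied to the first and last triples, now
gives~\eqref{eq:yoneda}. So $f$ is local.

By uniqueness, the local map from $K$ to $H$ is a homotopy inverse of $f$. A
handlebody has a single $\mathrm{spin}^c$-structure, so in that case $\Id$ is
homogeneous. Then so is $f$, since $\Phi$ respects
$\mathrm{spin}^c$-structures and relative gradings.

Finally, by~\eqref{eq:DA}, a homomorphism $h\colon\CFA(H)\to\CFA(K)$ is local if
and only if the type $D$ homomorphism $h\DT\Id_{\DD}$ is. Tensoring with $\DD$
is an equivalence, so the type $A$ statements follow.
\end{proof}

\section{Rigidity}\label{sec:rigid}

It remains to show that $\Omega$ induces local maps. We first check that
gradings determine the equivalences in question.

\begin{lemma}\label{lem:rigid}
Suppose that $X$ and $X'$ are both graded homotopy equivalent to $\DD$, or both
to the type $D$ structure of one bordered handlebody. Then any two homogeneous
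homotopy equivalences $X\to X'$ are homotopic.
\end{lemma}

\begin{proof}
Compose with graded equivalences and, for a handlebody, tensor with the bimodule
of a mapping class. We may then assume that $X=X'$ comes from the standard
identity diagram, or from the one-generator diagram for the $0$-framed
handlebody. In both cases there is at most one generator in each idempotent, and
the differential vanishes modulo the ideal spanned by the non-idempotent strand
diagrams. So a homotopy equivalence is the identity modulo this ideal. If it is
homogeneous, it therefore preserves the grading.

Suppose it has a further term $x\mapsto a\otimes y$, and let $B$ be as
in~\eqref{eq:degree}. In both diagrams every region meets the boundary, so
$B\geq0$. The regions missing $z$ are octagons in the first diagram and hexagons
in the second, and each has $n_x=n_y=1/2$. So the right side
of~\eqref{eq:degree} is nonnegative. On the other hand, each crossing in $a$
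places the initial point of one strand inside the support of another, and each
moving strand has multiplicity $1/2$ at its own initial point. Hence $m(a)<0$, a
contradiction.
\end{proof}

Recall that $E=\bAZ\cup\AZ$, so that $\CFDA(E)=\overline T\DT T$.

\begin{proposition}\label{prop:omega}
For every nice $\beta$-bordered diagram $H$, the map
$\Omega_H=\Omega\DT\Id\colon\CFD(H)\to\CFD(E\cup H)$ is local.
\end{proposition}

\begin{proof}
For a diagram $B$ with two boundary components, let $B_{\mathrm{dr}}$ be the
result of cutting it along its basepoint arc. By definition, $\CFDD(B)$ and its
grading are obtained from $\CFD(B_{\mathrm{dr}})$ by killing the chords that run
from one half of the boundary to the other~\cite[Section 6]{LOT2}. Also,
\[
N\cup B\cup H=(N\mathbin\natural H)\cup B_{\mathrm{dr}}.
\]
For nice $N$ we have $\CFA(N\mathbin\natural H)=\CFA(N)\otimes\CFA(H)$, with
those same chords acting by zero.

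The diagrams $E_{\mathrm{dr}}$ and $(E\cup E)_{\mathrm{dr}}$ represent the same
bordered handlebody. So Theorem~\ref{thm:local} gives a homogeneous equivalence
$\CFDD(E)\to\CFDD(E\cup E)$ which, for every nice $N$, induces
\[
\Phi\colon\CFa(N\cup E\cup H)\to\CFa(N\cup E\cup E\cup H).
\]
By Lemma~\ref{lem:rigid}, this equivalence is homotopic to
$\Omega\DT\Id_{\CFDD(E)}$. Thus $\Omega_{E\cup H}$ is local.

Now let $f\colon\CFD(H)\to\CFD(E\cup H)$ be the local equivalence. Testing $f$
against $N\cup E$ shows that $\Id_{\CFDA(E)}\DT f$ is local too. Since $\DT$ is
a bifunctor up to homotopy~\cite[Section 2.3]{LOT2},
\[
\Omega_H\simeq(\Id_{\CFDA(E)}\DT f)^{-1}\circ\Omega_{E\cup H}\circ f.
\]
This is a composition of local maps.
\end{proof}

\section{The bordered formula for the involution}\label{sec:main}

The pairing equivalences for bimodules are defined as in~\eqref{eq:pairing}:
pass to nice diagrams, glue, and return by the local map. Using them, let
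\[
\Psi_0\colon\CFA(H_0^\dagger)\DT\overline T\to\CFA(H_0),\qquad
\Psi_1\colon T\DT\CFD(H_1^\dagger)\to\CFD(H_1)
\]
be the local maps from $H_0^\dagger\cup\bAZ$ to $H_0$ and from
$\AZ\cup H_1^\dagger$ to $H_1$.

\begin{theorem}\label{thm:main}
Let $H_0$ and $H_1$ be any bordered Heegaard diagrams with boundaries $\PMC$ and
$-\PMC$. The pairing equivalence identifies the composition~\eqref{eq:formula},
up to homotopy, with the map $\iota$ on $\CFa(H_0\cup H_1)$.
\end{theorem}

\begin{proof}
The equivalences $s$ intertwine each arrow of~\eqref{eq:formula} with the
corresponding arrow for $H_0^\circ$ and $H_1^\circ$, and $\Phi$ commutes with
$\iota$. So we may assume that $H_0$ and $H_1$ are nice. Every tensor product
in~\eqref{eq:formula} then equals the complex of the glued diagram.

The first arrow is the closed map $\eta$, since both send a generator to the
same set of points. By Proposition~\ref{prop:omega} and the locality of $\Psi_1$
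and $\Psi_0$, the rest is the composition of the maps $\Phi$ along
\[
H_0^\dagger\cup H_1^\dagger\ \to\
H_0^\dagger\cup\bAZ\cup\AZ\cup H_1^\dagger\ \to\
H_0^\dagger\cup\bAZ\cup H_1\ \to\ H_0\cup H_1.
\]
By (C1), this is the map $\Phi$ in the definition of $\iota$.
\end{proof}

We recover the algorithm of~\cite{HL}.

\begin{corollary}
If $H_0$ and $H_1$ represent handlebodies, then each of $\Omega$, $\Psi_0$ and
$\Psi_1$ is, up to homotopy, the only homogeneous equivalence between its source
and target. Consequently $\iota$ and $\HFIa(Y)$ can be computed for every closed
$3$-manifold $Y$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:local} and
Lemma~\ref{lem:rigid}, after tensoring $\Omega$ and $\Psi_0$ with $\DD$. For the
second, choose a Heegaard splitting of $Y$ and nice diagrams for its two halves.
By~\eqref{eq:DA}, Formula~\eqref{eq:formula} depends only on
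$\Omega\DT\Id_{\DD}$, $\Psi_0\DT\Id_{\DD}$ and $\Psi_1$. These lie in explicit
finite-dimensional morphism complexes, so a finite search finds them.
\end{proof}

\section{Comparison with curve counts}\label{sec:compare}

We conclude by checking that the maps assigned to individual moves in~\cite{HL}
are local. It follows that Theorem~\ref{thm:main} holds with $\Psi_0$ and
$\Psi_1$ computed from those maps, along any sequences of moves.

An isotopy of the $\alpha$-curves is an ambient isotopy followed by an isotopy
of the $\beta$-circles. As in~\cite{JTZ}, we represent isotopies and changes of
almost complex structure by triangle maps. (Continuation maps give the same
classes: sliding the continuation data along an edge, as
in~\cite[Proposition 8.14]{OS}, shows that a continuation map followed by a
triangle map is homotopic to a triangle map.) Three kinds of maps remain. We
treat type $D$ structures; the type $A$ case is identical.

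\begin{proposition}
With the pairing equivalences fixed above, the following maps
$\CFD(H)\to\CFD(K)$ are local:
\begin{enumerate}
\item the triangle map for an isotopy or handleslide of the $\beta$-circles;
\item the map for a stabilization next to $z$;
\item the map $f$ for an $\alpha$-handleslide, defined in the corrections
to~\cite{HL} by requiring that $\Id_{\CFDA(\AZ)}\DT f$ correspond to the
triangle map between the $\beta$-bordered diagrams $\AZ\cup H$ and $\AZ\cup K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $t$ be such a map. The pairing theorem for
triangles~\cite[Proposition 5.35]{LOT5} says that $\Id\DT t$ corresponds to the
closed triangle map under the time-dilation equivalences
of~\cite[Chapter 9]{LOT1}. Those equivalences count nonnegative domains of index
$0$, so for nice diagrams they are the identity. Apply this to the triangle maps
making up $s_K\circ t\circ s_H^{-1}$, whose source and target are nice.

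(2) Stabilization next to $z$ commutes with triangle maps, so by (1) we may
assume that $H$ is nice. Then $K$ is nice, and the bordered and closed maps both
adjoin the new intersection point.

(3) Let $f_0$ be the local map from $H$ to $K$. Then $\Id\DT f_0$ is local, and
so is $\Id\DT f$, by the conjugate of (1). By Theorem~\ref{thm:local} they are
homotopic. Since $\CFDA(\AZ)$ is invertible, $f\simeq f_0$.
\end{proof}

\end{document}
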